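# Sharp stability and instability of black solitons for quasilinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Quiniou proved that the black soliton of a quasilinear Schrödinger equation is orbitally stable, with Hölder exponent $1/8$, under the slope condition $P'(0)<0$. Under the same hypotheses we obtain the optimal exponent $1$, and we show that this estimate holds if and only if $P'(0)<0$. We prove nonlinear instability when $P'(0)>0$. We also treat the critical case $P'(0)=0$.

## 1. Setting and results

Consider
$$i\Psi_t=N(\Psi),\qquad N(v)=-v''-f(|v|^2)v-\kappa h'(|v|^2)\big(h(|v|^2)\big)''v, \tag{1}$$
with $|\Psi|\to r_0$ at infinity. Replacing $\Psi,f,h$ by $\Psi/r_0$, $f(r_0^2\,\cdot)$, $h(r_0^2\,\cdot)/r_0$, we take $r_0=1$. Put $F(\sigma)=\int_\sigma^1f$ and $a(\sigma)=1+2\kappa\sigma h'(\sigma)^2$. We assume throughout the hypotheses of the source paper [LQ]:
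$$f,h\in C^\infty([0,\infty)),\quad f(1)=0,\quad F''(1)>0,\quad F>0\text{ on }[0,1),\quad a>0\text{ on }[0,1].$$
The black soliton $u$ is the odd increasing solution of $a(u^2)u'^2=F(u^2)$.

Write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. The energy space $X=\{v\in H^1_{loc}:v',\,|v|^2-1\in L^2\}$ carries the distance, energy and momentum
$$d(v,w)^2=\|v'-w'\|_2^2+\||v|-|w|\|_2^2+|v(0)-w(0)|^2,$$
$$E(v)=\int|v'|^2+F(|v|^2)+\frac\kappa2\big(h(|v|^2)'\big)^2,\qquad \mathcal P(v)=\lim_{R\to\infty}\Big(\int_{-R}^R\langle iv,v'\rangle-[\arg v]_{-R}^R\Big)\bmod 2\pi .$$
Both $E$ and $\mathcal P$ are invariant under $\mathcal T_{z,\varphi}v=e^{-i\varphi}v(\cdot+z)$. Set
$$\operatorname{dist}(v)=\inf_{z,\varphi}d(\mathcal T_{z,\varphi}v,u).$$

A **solution** is any $\Psi\in C([0,T);X)$ that satisfies (1) in distributions and conserves $E$ and $\mathcal P$. This includes all the solutions considered in [LQ].

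The soliton lies on a branch of travelling waves $U_c(x-ct)$ with $U_0=u$, recalled in §2. Put
$$e(c)=E(U_c)-E(u),\qquad m(c)=\mathcal P(U_c)-\pi,\qquad m(0)=0.$$
These functions are smooth, $e$ is even and $m$ is odd. The slope $P_\kappa'(0)$ of [LQ] is $m'(0)$.

We say that **$(S_\beta)$ holds** if there are $K,\delta>0$ such that every solution with $d(\Psi_0,u)\le\delta$ admits $z,\varphi\in C^1([0,T))$ with
$$|\dot z(t)|+|\dot\varphi(t)|+d(\mathcal T_{z(t),\varphi(t)}\Psi(t),u)\le K\,d(\Psi_0,u)^\beta\qquad(0\le t<T).$$

Here the symmetries act on $\Psi$, as in the coercivity inequality from which [LQ] derives its theorem. That theorem is printed with the symmetries acting on $u$. This changes only the point at which the last term of $d$ is evaluated, and the remark in §4 shows that this point has to move with the soliton.

### Previous results

- Le Quiniou [LQ, Theorem 1.2] proved that $m'(0)<0$ implies $(S_{1/8})$ for solutions in $u+H^s$. For quasilinear instability, [LQ] reports only numerical evidence, due to de Laire, Dujardin and Tapia-Mandiola. It does not treat $m'(0)=0$.
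- For $\kappa=0$, Chiron [Ch] proved Hölder stability when $m'(0)<0$ and nonlinear instability when $m'(0)>0$. The linear instability is due to Di Menza and Gallo [DG].
- For the Gross–Pitaevskii equation, stability was proved in [BGSS, GZ]. Gravejat and Smets [GS] obtained a Lipschitz estimate and asymptotic stability. Related coercivity arguments for other semilinear equations appear in [AC, HKP].

I know of no later improvement of [LQ], although I could not search the literature.

### New results

In §3 we fix a real function $\psi_0\in C_c^\infty$. For small $\tau>0$, the data $u^\tau=u+i\tau\psi_0$ satisfy $d(u^\tau,u)\asymp\tau$ and $E(u^\tau)<E(u)$.

**Theorem 1 (optimal stability).** $(S_1)$ holds if and only if $m'(0)<0$. For $\beta>1$, $(S_\beta)$ never holds.

**Theorem 2 (instability).** Suppose $m'(0)>0$. There are $\delta_0,C>0$ such that, for all small $\tau>0$, there is a solution with datum $u^\tau$ and values in $u+H^3$ that satisfies $\operatorname{dist}(\Psi(t))=\delta_0$ at some time $t\le C\log(1/\tau)$.

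**Theorem 3 (critical case).** Suppose $m'(0)=0$.

1. If $e(c)<0$ for all small $c\neq0$, then $u$ is orbitally stable: $\sup_t\operatorname{dist}(\Psi(t))\to0$ as $d(\Psi_0,u)\to0$, uniformly over solutions.
2. If $m(c)=-kc^n+O(c^{n+1})$ with $k>0$, then $(S_{1/n})$ holds. Conversely, for small $\tau$, every solution with datum $u^\tau$ that exists on $[0,1/\tau]$ reaches $\operatorname{dist}\ge\tau^{1/n}/C$.
3. If $e(c)\ge0$ for all small $c$, there are $\delta_0,C>0$ such that no solution with $E(\Psi_0)<E(u)$ stays in $\{\operatorname{dist}<\delta_0\}$ for a time longer than $C/(E(u)-E(\Psi_0))$.

If $f$ and $h$ are real analytic near $[0,1]$, exactly one of the hypotheses of parts 1 and 3 holds.

For $f=1-\sigma$ and $h=\sigma$, the slope changes sign exactly once, at $\kappa_0\approx3.636$ [LQ].

**Corollary 4.** In this model, $(S_1)$ holds for $-1/2<\kappa<\kappa_0$, $(S_{1/3})$ holds at $\kappa=\kappa_0$, and $u$ is unstable for $\kappa>\kappa_0$.

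As in [LQ], global existence is not claimed. In particular, for $\kappa\ne0$, the lower bound in part 2 and part 3 of Theorem 3 leave open that the solution breaks down first. Theorems 1 and 2 and Corollary 4 involve no such alternative.

**Method.** We construct an area-preserving chart of $X$ near $u$ in which $E$ and $\mathcal P$ are smooth functions on a Hilbert space. This makes the approach of Grillakis, Shatah and Strauss [GSS] available. Measuring the imaginary part in a norm weaker than $H^1$ follows [GS]. The virial argument draws on Lin [Li] and, in the critical case, on Comech–Pelinovsky [CP] and Maeda [Ma]. It needs an additional correction for the phase. The last bootstrap is in the spirit of Guo and Strauss [GuS].

**Conventions.** Constants do not deteriorate when neighbourhoods are shrunk. We fix an even cutoff $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$, and put $\chi_R=\chi(\cdot/R)$.

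## 2. Travelling waves and the chart

Let $\mathcal A(v)\zeta=\zeta+2\kappa h'(|v|^2)^2\langle v,\zeta\rangle v$. This real symmetric matrix has eigenvalues $1$ and $a(|v|^2)$. We have
$$E(v)=\int\langle\mathcal A(v)v',v'\rangle+F(|v|^2),\qquad N(v)=-\mathcal A(v)v''+\mathcal B(v)[v',v']-f(|v|^2)v, \tag{2}$$
where $\mathcal B(v)$ is bilinear and smooth in $v$. For compactly supported $\zeta\in H^1$,
$$dE(v)\zeta=2\int\langle N(v),\zeta\rangle,\qquad d\mathcal P(v)\zeta=-2\int\langle iv',\zeta\rangle. \tag{3}$$
The map $N:H^1_{loc}\to H^{-1}_{loc}$ is continuous, so every solution belongs to $C^1_tH^{-1}_{loc}$.

### The branch

The map $\mu\mapsto c=2\mu\sqrt{F(\mu^2)}/(1-\mu^2)$ is an odd diffeomorphism near $0$. For small $|c|$, let $U_c$ solve the regular ODE
$$N(U)=-icU',\qquad U(0)=i\mu(c),\qquad U'(0)=\sqrt{F(\mu(c)^2)}.$$
By uniqueness, $U_c(-x)=-\overline{U_c(x)}$ and $U_{-c}=\overline{U_c}$. Pairing the ODE with $iU$ and with $U'$ gives, for $\rho=|U|^2$,
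$$\langle iU,U'\rangle=\tfrac c2(\rho-1),\qquad \langle\mathcal A(U)U',U'\rangle=F(\rho),\qquad a(\rho)\rho'^2=4\rho F(\rho)-c^2(1-\rho)^2. \tag{4}$$
The third identity follows from the first two. In particular $U_0=u$, and $U_c$ is smooth in $(c,x)$ for $|x|\le1$ and small $|c|$.

For $x\ge1$, the function $\eta=1-\rho$ solves
$$\eta'=-\eta\,g(c,\eta),\qquad g(c,\eta)^2=\frac{4\rho F(\rho)(1-\rho)^{-2}-c^2}{a(\rho)}.$$
On the relevant range $0\le\eta\le\eta_1<1$, the function $g$ is smooth and $g\ge2\nu$ for some $\nu>0$. Hence $U_c$ is global and $\eta=O(e^{-\nu x})$.

Each $\partial_c^j\eta$ solves a linear equation whose coefficient tends uniformly to $-g(c,0)$ and whose source is, by induction, $O(e^{-\nu x})$. Thus all $(c,x)$-derivatives of $\eta$ are $O(e^{-\nu x})$. The phase of $U_c$ has derivative $-c\eta/(2\rho)$. It therefore converges in the same sense to a smooth limit $\vartheta(c)$, with $\vartheta(0)=0$.

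Up to a constant phase, this is the branch of [LQ]. Note that $\partial_cU_c|_{c=0}=iW$, with $W$ real and even and $W(0)=\mu'(0)>0$.

By (4),
$$E(U_c)=4\int_0^1F(|U_c|^2)\,dx+4\int_0^{1-|U_c(1)|^2}\frac{F(1-\eta)}{\eta\,g(c,\eta)}\,d\eta.$$
If $f$ and $h$ are analytic, then $e$ is analytic. Since $e$ is even, this proves the last sentence of Theorem 3.

### The chart

Let $Y$ be the real Hilbert space of functions $y=p+iq\in H^1_{loc}$ with
$$\|y\|^2=\|p\|_{H^1}^2+\|q'\|_2^2+q(0)^2<\infty.$$
Then $|y(x)|\le C(1+|x|)^{1/2}\|y\|$. Test functions are dense in $Y$, because $\|\chi_R'\|_2\to0$.

Fix a smooth odd function $\gamma$ with $\gamma=0$ on $[-\frac12,\frac12]$ and $\gamma=1/u$ for $|x|\ge1$. For small $y\in Y$, define
$$\Phi(y)=u+\frac{\sqrt{1+2\gamma p}\;e^{i\gamma q}-1}{\gamma}.$$
The quotient is smooth in $(\gamma,p,q)$ and equals $p+iq$ where $\gamma=0$. For $|x|\ge1$,
$$\Phi(y)=\operatorname{sgn}(x)\sqrt\rho\,e^{i\theta},\qquad \rho=u^2+2up,\qquad\theta=q/u. \tag{5}$$
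The pointwise differential of $\Phi$ is
$$L_y\zeta=e^{i\gamma q}\Big(\frac{\operatorname{Re}\zeta}{\sqrt{1+2\gamma p}}+i\sqrt{1+2\gamma p}\,\operatorname{Im}\zeta\Big).$$
It has determinant one, so
$$\langle iL_y\zeta,L_y\tilde\zeta\rangle=\langle i\zeta,\tilde\zeta\rangle. \tag{6}$$

**Lemma 5.** On a small ball $\mathcal O\subset Y$ about $0$, the map $\Phi$ is injective and $d(\Phi(y),u)\asymp\|y\|$. Its image contains a neighbourhood of $u$ in $X$, on which $\Phi^{-1}$ is continuous into $H^1_{loc}$. Moreover
$$\mathsf E=E\circ\Phi-E(u),\qquad \mathsf P=\mathcal P\circ\Phi-\pi\in(-\pi,\pi)$$
are smooth on $\mathcal O$, with bounded derivatives up to order three.

*Proof.* On $H^1(-1,1)$, $\Phi$ is a smooth superposition operator whose differential at $0$ is the identity. It is therefore a local diffeomorphism. Also $|v(x)-u(x)|\le(1+|x|)^{1/2}d(v,u)$, so $\|v-u\|_{H^1(-1,1)}\le Cd(v,u)$.

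We next consider $x\ge1$; the other half-line is symmetric. If $d(v,u)$ is small, then $|v|-|u|$ is small in $L^2$ and bounded in $H^1$, hence small in $L^\infty$. So $v=|v|e^{i\theta}$ on $[1,\infty)$, with a unique continuous $\theta$ matching the interior value $q(1)/u(1)$. Then (5) determines $y$, continuously in $H^1_{loc}$.

On this half-line, $\|p\|_{H^1}+\|q'\|_2+|q(1)|$ is comparable to $\||v|-u\|_{H^1}+\|\theta'\|_2+|\theta(1)|$. We have
$$(|v|-u)'+i|v|\theta'=e^{-i\theta}(v'-u')+(e^{-i\theta}-1)u'.$$
The factor $|e^{-i\theta}-1|$ is bounded both by $C(1+x)^{1/2}d(v,u)$ and by $C(1+x)^{1/2}\|y\|$. Since $u'$ decays exponentially, both norm inequalities follow.

For $|x|\ge1$, the energy density is $\frac{a(\rho)}{4\rho}\rho'^2+\rho\theta'^2+F(\rho)$, and $F(\rho)/(\rho-1)^2$ is smooth. Moreover
$$\mathsf P(y)=\int_{-1}^1\langle iv,v'\rangle+\int_{|x|>1}(\rho-1)\theta'-\theta(1)+\theta(-1).$$
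So both functionals are smooth in $v|_{(-1,1)}\in H^1$, in $\theta(\pm1)$, and in $(\rho-1,\theta')\in H^1\times L^2$. By (5), the exterior variables are continuous affine functions of $y$. ∎

Write $U_c=\Phi(y_c)$ with $y_c=p_c+iq_c$. Then $p_c$ is odd, $q_c$ is even, and $y_c-i\vartheta(c)$ decays exponentially with all its $(c,x)$-derivatives. In particular $c\mapsto y_c\in Y$ is smooth. By (4),
$$m(c)=-\frac c2\int(1-|U_c|^2)-2\vartheta(c). \tag{7}$$

Put $S_c=\mathsf E-c\mathsf P$. By (3) and density, $dS_c(y_c)=0$. Consequently
$$e'(c)=c\,m'(c),\qquad d^2S_c(y_c)[\partial_cy_c,\cdot]=d\mathsf P(y_c). \tag{8}$$

## 3. Coercivity and modulation

Let $Q=\frac12d^2\mathsf E(0)$. Since $L_0=\mathrm{Id}$ and $N(u)=0$, for a test function $y$ the number $Q(y)$ is the quadratic term of $E(u+y)$. Using $|u+y|^2=(u+p)^2+q^2$, we get $Q(y)=Q_+(p)+Q_-(q)$, where
$$Q_+(p)=\int a(u^2)p'^2+V_+p^2,\qquad Q_-(q)=\int q'^2+Vq^2.$$
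Here $V=-f(u^2)-\kappa h'(u^2)(h(u^2))''$. Both $V$ and $V_+-2F''(1)$ are smooth, even and exponentially decaying, so the formula extends to $Y$. The equation $N(u)=0$ and its $x$-derivative read
$$u''=Vu,\qquad (a(u^2)u'')'=V_+u'.$$
It follows that
$$Q_+(p)\ge\int a(u^2)u'^2\big((p/u')'\big)^2,\qquad Q_-(q)\ge\int_{x\ne0}u^2\big((q/u)'\big)^2\quad\text{if }q(0)=0. \tag{9}$$
Indeed, integration by parts gives equality for $p\in C_c^\infty(\mathbb R)$ and $q\in C_c^\infty(\mathbb R\setminus\{0\})$. Density and Fatou's lemma give (9).

We now construct a negative direction. Let $B$ be smooth, even and convex, with $B(t)=|t|$ for $|t|\ge1$. Then $B>0$ and $B(t)\ge|t|$. For $0<s<1$, put $B_s(t)=sB(t/s)$ and
$$\psi=B_s(u),\qquad b=\psi''-V\psi=B_s''(u)u'^2+V\big(uB_s'(u)-B_s(u)\big).$$
The function $b$ is even and supported in $\{|u|\le s\}$, and its last term is $O(s)$. As $s\to0$, we have $b\to2u'(0)\delta_{x=0}$ as measures, and $\int b\psi=s\,u'(0)\int BB''+o(s)$. Fix $s$ so small that $\operatorname{supp}b\subset(-\frac12,\frac12)$ and
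$$\int b>0,\qquad\int bu'>0,\qquad\int bW>0,\qquad\int b\psi>0.$$
Integration by parts and a change of variable give
$$Q_-(\psi,q)=-\int bq,\qquad \int b|u|=2u'(0)\psi(0)>0,\qquad\int u'\psi=\int_{-1}^1B_s\ge1. \tag{10}$$
In particular $Q_-(\psi)<0$.

**Lemma 6.** We have $Q(y)\ge\|y\|^2/C$ for all $y=p+iq\in Y$ such that
$$\int bp=\int b'q=\int bq=0. \tag{11}$$

*Proof.* By (9), $Q_+(p)\ge0$, with equality only if $p\in\mathbb Ru'$. In that case (11) forces $p=0$.

Let $t=q(0)/\psi(0)$. Since $Q_-(\psi,q)=0$, (9) gives
$$Q_-(q)=Q_-(q-t\psi)+t^2|Q_-(\psi)|\ge0.$$
Equality forces $t=0$ and $q=t_1u+t_2|u|$. Then $\int bq=0$ gives $t_2=0$, and $\int b'q=0$ gives $t_1=0$. So $Q(y)>0$ for every nonzero $y$ satisfying (11).

Finally, $Q$ is the sum of a weakly continuous form and the equivalent squared norm $\int(a(u^2)p'^2+2F''(1)p^2+q'^2)+q(0)^2$. Suppose unit vectors $y_j$ satisfy (11) and $Q(y_j)\to0$. Any weak limit has $Q\le0$, so it is $0$. Then $\|y_j\|\to0$, a contradiction. ∎

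For compactly supported $\zeta\in H^1$, define
$$\Omega(w,\zeta)=2\int\langle iw,\zeta\rangle,\qquad \mathsf M_y(\zeta)=2\int\langle\Phi(y),L_y\zeta\rangle=2\int_{-1}^1\langle\Phi(y),L_y\zeta\rangle+2\int_{|x|>1}u\operatorname{Re}\zeta.$$

**Lemma 7.** There is $\delta_*>0$ such that $\min(\operatorname{dist},2\delta_*)$ is continuous on $X$ and the following holds. Let $\Psi$ be a solution with $\operatorname{dist}(\Psi(t))<\delta_*$ on an interval. There are $C^1$ functions $z,\varphi,c$ on that interval such that
$$v:=\mathcal T_{z,\varphi}\Psi=\Phi(y),\qquad y=y_c+\varepsilon,$$
where $\varepsilon$ satisfies (11), and
$$|c|+\|\varepsilon\|\asymp d(v,u)\asymp\operatorname{dist}(\Psi),\qquad |\dot z-c|+|\dot\varphi|+|\dot c|\le C\|\varepsilon\|. \tag{12}$$
The numbers $\mathsf E_0=\mathsf E(y)$ and $\mathsf P_0=\mathsf P(y)$ are constant in time, and
$$\mathsf E_0-c\,\mathsf P_0=D(c)+G,\qquad G\asymp\|\varepsilon\|^2,\qquad D(c):=e(c)-cm(c)=-\int_0^cm. \tag{13}$$
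Finally, $\varepsilon\in C^1_tH^{-1}_{loc}$, and for compactly supported $\zeta\in H^1$,
$$\Omega(\varepsilon_t,\zeta)+\dot c\,\Omega(\partial_cy_c,\zeta)=dS_c(y)\zeta-(\dot z-c)\,d\mathsf P(y)\zeta+\dot\varphi\,\mathsf M_y(\zeta). \tag{14}$$

*Proof.* *Continuity.* We have $d(\mathcal T_{z,\varphi}v,\mathcal T_{z,\varphi}w)\le(2+|z|)^{1/2}d(v,w)$. Hence $\operatorname{dist}$ is upper semicontinuous. Suppose $v_j\to v$ and $d(\mathcal T_{z_j,\varphi_j}v_j,u)\to\ell<\|1-|u|\|_2$. Then $\limsup\||v|-|u|(\cdot-z_j)\|_2\le\ell$, which forces $(z_j)$ to be bounded. Therefore $\operatorname{dist}(v)\le\ell$. This proves the continuity claim.

*Parameters.* Let
$$\mathcal G(z,\varphi,w)=\Big(\int b\operatorname{Re}\mathcal T_{z,\varphi}w,\ \int b'\operatorname{Im}\mathcal T_{z,\varphi}w\Big).$$
This map vanishes at $(0,0,u)$, where its Jacobian in $(z,\varphi)$ is $(\int bu')\,\mathrm{Id}$. For $w$ near $u$, the implicit function theorem gives a unique small zero $(z,\varphi)$. It satisfies $|z|+|\varphi|+d(\mathcal T_{z,\varphi}w,u)\le Cd(w,u)$.

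If both $w$ and $\mathcal T_{z,\varphi}w$ are close to $u$, then $\|e^{-i\varphi}u'(\cdot+z)-u'\|_2$ is small, so $(z,\varphi\bmod2\pi)$ is small. Thus, whenever $\operatorname{dist}(w)$ is small, there is exactly one $(z,\varphi\bmod 2\pi)$ for which $\mathcal G=0$ and $\mathcal T_{z,\varphi}w$ is close to $u$. It satisfies $d(\mathcal T_{z,\varphi}w,u)\le C\operatorname{dist}(w)$. The function $\mathcal G(z,\varphi,\Psi(t))$ is $C^1$, so $z(t)$ and $\varphi(t)$ are $C^1$.

Since $\int bW>0$, the equation $\int b\operatorname{Im}U_c=\int b\operatorname{Im}v$ defines a $C^1$ function $c(t)$ with $|c|\le Cd(v,u)$. On $\operatorname{supp}b$ we have $\varepsilon=v-U_c$, so (11) follows from the parity of $U_c$. Lemma 5 gives the first part of (12).

*Identity (13).* Conservation and invariance show that $\mathsf E_0$ and $\mathsf P_0$ are constant. Since $dS_c(y_c)=0$,
$$G:=S_c(y)-S_c(y_c)=Q(\varepsilon)+O\big((|c|+\|\varepsilon\|)\|\varepsilon\|^2\big).$$
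Lemma 6 gives $G\asymp\|\varepsilon\|^2$, and (8) gives $D'=-m$.

*Equation (14).* We have $v\in C_tH^1_{loc}\cap C_t^1H^{-1}_{loc}$ and $iv_t=N(v)+i\dot zv'+\dot\varphi v$. Locally in $(x,t)$, $y$ is a smooth function of $(x,v)$. Multiplication $H^1_{loc}\times H^{-1}_{loc}\to H^{-1}_{loc}$ is continuous, so mollification in time justifies the chain rule $y_t=L_y^{-1}v_t$. Testing the equation for $v$ against $2L_y\zeta$ and using (3) and (6) gives (14).

Now take $\zeta=ib,\ b',\ b$ in (14). By (11), $\Omega(\varepsilon_t,\zeta)=0$ in each case. We obtain a linear system for $(\dot z-c,\dot\varphi,\dot c)$ with right side $dS_c(y)\zeta=O(\|\varepsilon\|)$. At $y=0$, $c=0$, its matrix is
$$\operatorname{diag}\Big(-2\int bu',\ 2\int bu',\ -2\int bW\Big).$$
It is therefore uniformly invertible for small $\delta_*$, which completes (12). ∎

**The data $u^\tau$.** Fix $R_0$ so large that $\psi_0=\chi_{R_0}\psi$ satisfies $Q_-(\psi_0)<0$. For $u^\tau=u+i\tau\psi_0$ we have $\mathcal G(0,0,u^\tau)=0$, $\mathsf E_0=\tau^2Q_-(\psi_0)+O(\tau^3)$ and $\mathsf P_0=-2\tau\int u'\psi_0$. Hence
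$$\operatorname{dist}(u^\tau)\asymp d(u^\tau,u)\asymp\tau,\qquad-\mathsf E_0\asymp\tau^2,\qquad-\mathsf P_0\asymp\tau,\qquad\|N(u^\tau)\|_{H^1}\le C\tau. \tag{15}$$

## 4. The stability estimates

Let $\delta=d(\Psi_0,u)$ be small. Since $d\mathsf E(0)=0$, we have $|\mathsf E_0|\le C\delta^2$ and $|\mathsf P_0|\le C\delta$. As long as $\operatorname{dist}(\Psi)<\delta_*$, (13) gives
$$D(c)+\|\varepsilon\|^2/C\le C(\delta^2+|c|\delta). \tag{16}$$

Suppose $m(c)=-kc^n+O(c^{n+1})$ with $k>0$. Then $n$ is odd, and $n=1$ is the case $m'(0)<0$. After shrinking $\delta_*$, we have $D(c)\ge|c|^{n+1}/C$. Young's inequality in (16) yields
$$|c|\le C\delta^{1/n},\qquad\|\varepsilon\|\le C\delta^{(n+1)/(2n)}. \tag{17}$$
By (12),
$$|\dot z|+|\dot\varphi|+d(v,u)\le C\delta^{1/n}.$$
For small $\delta$ the right side is below $\delta_*/2$. By continuity, the estimate holds on the whole interval of existence. **This proves $(S_1)$ when $m'(0)<0$, and $(S_{1/n})$ in Theorem 3(2).**

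Suppose instead only that $e(c)<0$ for small $c\ne0$. Then $(D/c)'=-e/c^2>0$, and $D(c)/c\to0$ as $c\to0$. So $D(c)>0$ for small $c\neq0$. After shrinking $\delta_*$, (16) forces $|c|+\|\varepsilon\|\to0$ uniformly as $\delta\to0$. The same continuity argument **proves Theorem 3(1).**

**Remark (the pointwise term must move with the soliton).** Take the Gross–Pitaevskii equation, whose finite-energy solutions are global and conserve $E$ and $\mathcal P$ (see [BGSS]). Fix a small $c_0>0$. Let $\Psi_0=U_{c_0}e^{i\Theta(x/\ell)}$, where $\Theta\in C_c^\infty(0,\infty)$ and $\Theta(1)=\pi$.

As $\ell\to\infty$, $(\mathsf E_0,\mathsf P_0)\to(e(c_0),m(c_0))$. By (13) and the strict convexity of $D$, $\sup_t(|c-c_0|+\|\varepsilon\|)\to0$. So for large $\ell$ we have $\dot z\ge c_0/2$, and $z(t_1)=\ell$ for some $t_1$.

The solution $\overline{\mathcal T_{\ell,\varphi(t_1)}\Psi(t_1-t)}$ starts within $O(c_0)$ of $u$. At time $t_1$, its value at $x=0$ is out of phase with the soliton by $\pi+O(c_0)$. Thus stability in $X$ fails if the pointwise term is kept at $x=0$.

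## 5. A virial estimate

**Lemma 8.** Suppose $m'(0)\ge0$, and let $\delta_*$ be small. There is a smooth function $\omega(c)\asymp1$ with the following property. In the setting of Lemma 7, for every $R\ge1$ there is a $C^1$ function $A_R(t)$ such that
$$|A_R|\le C\sqrt R\,\|\varepsilon\|,\qquad\big|\dot A_R-\omega(c)(\mathsf P_0-m(c))\big|\le C\|\varepsilon\|\big(\|\varepsilon\|+|e'(c)|+R^{-1/2}\big). \tag{18}$$
The constant $C$ is independent of $R$.

*Proof.* **Step 1: the direction.** Since $d\mathsf P(0)[i\psi]=-2\int u'\psi\le-2$, we may define
$$\alpha(c)=-m'(c)\big/d\mathsf P(y_c)[i\psi].$$
Then $0\le\alpha(0)\le m'(0)/2$. By (7), $\vartheta'(0)=-\frac12m'(0)-\frac14\int(1-u^2)$. Hence both $\vartheta'$ and $\vartheta'+\alpha$ are negative near $0$. Put
$$\omega=-\frac1{\vartheta'+\alpha},\qquad\xi_c=\omega(c)\big(\partial_cy_c+i\alpha(c)\psi\big).$$
With this normalization, $\xi_c+i$ decays exponentially with all its derivatives. In particular $\partial_c\xi_c$ decays exponentially. Moreover,
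$$\|(1-\chi_R)\xi_c\|\le CR^{-1/2},\qquad d\mathsf P(y_c)\xi_c=0,\qquad\Omega(\partial_cy_c,\chi_R\xi_c)=2\omega\alpha\int\chi_R\psi\,\partial_cp_c=0. \tag{19}$$
The last integral vanishes by parity.

The number $\mathsf M_{y_c}(\xi_c)$ is well defined and smooth in $c$. Since $\vartheta'(0)\neq0$, for small $c$ it equals $\Gamma(\vartheta(c))$ for some fixed $\Gamma\in C_c^\infty(\mathbb R)$.

**Step 2: the main term.** Let $A^{(1)}=\Omega(\varepsilon,\chi_R\xi_c)$. Since $\operatorname{Re}\xi_c$ decays exponentially and $\operatorname{Im}\xi_c$ is bounded, $|A^{(1)}|\le C\sqrt R\|\varepsilon\|$. By (14) and (19),
$$\dot A^{(1)}=dS_c(y)[\chi_R\xi_c]-(\dot z-c)\,d\mathsf P(y)[\chi_R\xi_c]+\dot\varphi\,\mathsf M_y(\chi_R\xi_c)+\dot c\,\Omega(\varepsilon,\chi_R\partial_c\xi_c).$$
Write $\mathcal R$ for any quantity bounded by the right side of the second inequality in (18). By (12) and (19), the second and fourth terms are $\mathcal R$. The third term is $\Gamma(\vartheta(c))\dot\varphi+\mathcal R$.

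By (8), the first term equals
$$d^2S_c(y_c)[\xi_c,\varepsilon]+\mathcal R=\omega\,d\mathsf P(y_c)\varepsilon+\omega\alpha\,d^2S_c(y_c)[i\psi,\varepsilon]+\mathcal R.$$
Here $d\mathsf P(y_c)\varepsilon=\mathsf P_0-m(c)+O(\|\varepsilon\|^2)$. By (10) and (11), $d^2S_0(0)[i\psi,\varepsilon]=0$. The term containing $\alpha$ is therefore $O(|m'(c)||c|\|\varepsilon\|)=O(|e'(c)|\|\varepsilon\|)$. Thus
$$\dot A^{(1)}=\omega(c)(\mathsf P_0-m(c))+\Gamma(\vartheta(c))\dot\varphi+\mathcal R. \tag{20}$$

**Step 3: removing the phase term.** Take real test functions $\zeta$ in (14). We have $\partial_cq_c-\vartheta'(c)\in L^2$ and $\mathsf M_y(\zeta)=2\int\operatorname{sgn}(x)\zeta+O(\|\zeta\|_2)$. With (12), this gives
$$\Big\|\partial_t\operatorname{Im}\varepsilon+\tfrac d{dt}\vartheta(c)+\dot\varphi\operatorname{sgn}(x)\Big\|_{H^{-1}(\mathbb R)}\le C\|\varepsilon\|. \tag{21}$$
Let $w=(b*\operatorname{Im}\varepsilon)/\int b$. This function is $C^1$ in time with values in smooth functions, and $w(0,t)=0$ by (11). For $x\ge0$, set
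$$\Theta_1=\vartheta(c)+\frac{w(x)+w(-x)}2,\qquad\Theta_2=\varphi+\frac{w(x)-w(-x)}2.$$
At $x=0$ we have $\Theta_1=\vartheta(c)$ and $\Theta_2=\varphi$. Convolve (21) with $b/\int b$ and take even and odd parts. Since convolution changes $\operatorname{sgn}$ only on a compact set, and since $\|w'\|_2\le C\|\varepsilon\|$, we obtain
$$\|\partial_t\Theta_j\|_{L^2(0,\infty)}+\|\partial_x\Theta_j\|_{L^2(0,\infty)}\le C\|\varepsilon\|\qquad(j=1,2).$$

Define $A^{(2)}=\int_0^\infty\chi_R\,\Gamma(\Theta_1)\,\partial_x\Theta_2\,dx$. Then $|A^{(2)}|\le C\sqrt R\|\varepsilon\|$. One integration by parts gives
$$\dot A^{(2)}=-\Gamma(\vartheta(c))\dot\varphi+\int_0^\infty\chi_R\Gamma'(\Theta_1)\big(\partial_t\Theta_1\partial_x\Theta_2-\partial_x\Theta_1\partial_t\Theta_2\big)-\int_0^\infty\chi_R'\Gamma(\Theta_1)\partial_t\Theta_2.$$
The two integrals are $O(\|\varepsilon\|^2)$ and $O(R^{-1/2}\|\varepsilon\|)$. By (20), $A_R=A^{(1)}+A^{(2)}$ satisfies (18). ∎

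### End of the proof of Theorem 3

**The lower bound in part 2.** Take the datum $u^\tau$ and $R=1/\tau$. By (17), $|e'(c)|\le C\tau$, and (18) becomes
$$|A_R|\le C\tau^{1/(2n)},\qquad\big|\dot A_R-\omega(c)(\mathsf P_0-m(c))\big|\le C\tau^{1+1/(2n)}.$$
Suppose $|m(c(t))|\le|\mathsf P_0|/2$ on $[0,1/\tau]$. Then $\dot A_R\le-\tau/C$ there, by (15). For small $\tau$ this contradicts the bound on $A_R$. So at some time $|c|^n\ge\tau/C$, and (12) gives the claim.

**Part 3.** For later use, assume only that $e\ge0$ near $0$. Then $m'(0)=e''(0)\ge0$. Let $\Lambda>0$ bound $|e''|$ near $0$. Taylor's formula gives
$$0\le e\big(c-e'(c)/\Lambda\big)\le e(c)-e'(c)^2/(2\Lambda),$$
so $e'^2\le Ce$ near $0$.

Let $\mathsf E_0<0$, and suppose $\operatorname{dist}(\Psi)<\delta_0\le\delta_*$ on an interval. By (13),
$$H:=c\,(m(c)-\mathsf P_0)=|\mathsf E_0|+e(c)+G>0. \tag{22}$$
Hence $c$ has constant sign. Also $\|\varepsilon\|+|e'(c)|\le C\sqrt H$. By (18), the function $J_R=-\operatorname{sgn}(c)A_R$ satisfies
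$$|J_R|\le C\sqrt R\,\|\varepsilon\|,\qquad\dot J_R\ge\frac{\omega H}{|c|}-CH-CR^{-1/2}\sqrt H. \tag{23}$$

Take $R=1/|\mathsf E_0|$, so that $R^{-1/2}\le\sqrt H$. Since $|c|\le C\delta_0$, for small $\delta_0$ we get
$$\dot J_R\ge H\ge|\mathsf E_0|(1+J_R^2)/C.$$
Integrating $\frac d{dt}\arctan J_R$ shows that the interval has length at most $C\pi/|\mathsf E_0|$. ∎

## 6. Strong solutions

For Theorem 2 and the converse in Theorem 1, we must show that solutions live long enough. Local well-posedness at lower regularity is announced in [LQ]. We prove here the statements we need.

Fix $r_1>r_2>1$ with $a>0$ on $[0,r_1^2]$. Shrink $\delta_*$ so that $\operatorname{dist}(v)<\delta_*$ implies $\|v\|_\infty\le r_2$.

Suppose $\|v\|_\infty\le r_1$ and $\|v'\|_2\le\Lambda$. By (2), the forms $d^2E(v)$ and $d^3E(v)$ are bounded on $H^1$ by a constant $C_\Lambda$, and
$$d^2E(v)[\zeta,\zeta]\ge C_\Lambda^{-1}\|\zeta\|_{H^1}^2-C_\Lambda\|\zeta\|_2^2. \tag{24}$$
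Indeed, the principal term is $2\int\langle\mathcal A(v)\zeta',\zeta'\rangle$. The other terms are bounded by $C\int(|v'||\zeta||\zeta'|+|v'|^2|\zeta|^2+|\zeta|^2)$, and are absorbed using $\|\zeta\|_\infty^2\le\|\zeta\|_2\|\zeta'\|_2$.

A **strong solution** is a function satisfying (1) such that $\Psi-u$ is locally Lipschitz in time into $H^1$, and such that $\Psi(t)\in u+H^3$ and $\|\Psi(t)\|_\infty\le r_1$ for all $t$. It is a solution in the sense of §1, because
$$\tfrac d{dt}E=\Omega(\Psi_t,\Psi_t)=0,\qquad\tfrac d{dt}\mathcal P=2\int\langle N(\Psi),\Psi'\rangle=0.$$

**Lemma 9.** Let $\Psi_0\in u+H^3$ satisfy $\|\Psi_0\|_\infty\le r_2$ and $\|\Psi_0-u\|_{H^1}+\|N(\Psi_0)\|_{H^1}\le\Lambda$. There is a strong solution on an interval $[0,T_\Lambda]$, where $T_\Lambda>0$ depends only on $\Lambda$. It satisfies $\|\Psi_t\|_{H^1}\le C_\Lambda\|N(\Psi_0)\|_{H^1}$ almost everywhere.

*Proof.* Let $\Pi_j$ be the Fourier projection onto $[-j,j]$. Solve the smooth ODE
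$$iw_t=\Pi_jN(u+w),\qquad w(0)=\Pi_j(\Psi_0-u)$$
in $\Pi_jL^2$, and put $\Psi=u+w$. For $\zeta\in\Pi_jL^2$ we have $\Omega(\Psi_{tt},\zeta)=d^2E(\Psi)[\Psi_t,\zeta]$. The choices $\zeta=\Psi_{tt}$ and $\zeta=i\Psi_t$ give
$$\tfrac d{dt}\,d^2E(\Psi)[\Psi_t,\Psi_t]=d^3E(\Psi)[\Psi_t,\Psi_t,\Psi_t],\qquad\tfrac d{dt}\|\Psi_t\|_2^2=d^2E(\Psi)[\Psi_t,i\Psi_t].$$

Put $Z=d^2E(\Psi)[\Psi_t,\Psi_t]+C_\Lambda\|\Psi_t\|_2^2$. While $\|\Psi\|_\infty\le r_1$ and $\|w\|_{H^1}\le\Lambda+1$, we have
$$Z\asymp\|\Psi_t\|_{H^1}^2,\qquad\dot Z\le C_\Lambda(Z+Z^{3/2}).$$
Also $\Psi_t(0)\to-iN(\Psi_0)$ in $H^1$ as $j\to\infty$. So for large $j$ both constraints persist on a fixed interval $[0,T_\Lambda]$, on which $\|\Psi_t\|_{H^1}\le C_\Lambda\|\Psi_t(0)\|_{H^1}$.

Testing the ODE against $w''$ and using (2) gives
$$\|w''\|_2\le C_\Lambda(1+\|\Psi'\|_4^2)\le C_\Lambda(1+\|w''\|_2^{1/2}).$$
Thus $w$ is bounded in $H^2$. By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T_\Lambda];H^1_{loc})$. The limit solves (1) and inherits the bounds. In particular $\Psi(t)\in u+H^2$ and $N(\Psi(t))\in H^1$ for every $t$. Solving (2) for $\Psi''$ gives $\Psi(t)\in u+H^3$. ∎

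**Lemma 10.** For small $\tau$, the datum $u^\tau$ has a unique maximal strong solution, defined on an interval $[0,T_\tau)$. Suppose $\operatorname{dist}(\Psi)<\delta_*$ on $[0,T)$, where $T\le T_\tau$. Then $I(t)=\tau^2+\int_0^t\|\Psi_t\|_{H^1}^3$ satisfies
$$\dot I\le C\big(\operatorname{dist}(\Psi)^2+I\big)^{3/2}\quad\text{a.e. on }[0,T), \tag{25}$$
with $C$ independent of $\tau$ and $T$. If moreover $T<\infty$ and $I$ is bounded on $[0,T)$, then $T<T_\tau$.

*Proof.* For two strong solutions $\Psi$ and $\tilde\Psi$, put $w=\tilde\Psi-\Psi$ and $\mathcal H=\int_0^1d^2E(\Psi+sw)\,ds$. Then $\Omega(w_t,\zeta)=\mathcal H[w,\zeta]$ for $\zeta\in H^1$. Taking $\zeta=w_t$ gives $\mathcal H[w,w_t]=0$. Hence
$$\Big|\tfrac d{dt}\mathcal H[w,w]\Big|\le C\big(\|\Psi_t\|_{H^1}+\|\tilde\Psi_t\|_{H^1}\big)\|w\|_{H^1}^2. \tag{26}$$
Taking $\zeta=iw$ gives $\frac d{dt}\|w\|_2^2\le C\|w\|_{H^1}^2$. Together with (24) and Gronwall's lemma, these inequalities prove uniqueness.

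The constants depend only on bounds for $\|\Psi'\|_2$ and $\|\tilde\Psi'\|_2$, so they are uniform on $\{\operatorname{dist}<\delta_*\}$. Apply (26) to $\tilde\Psi(t)=\Psi(t+s)$. Integrate between two times $t_1<t$ at which $\Psi$ is differentiable into $H^1$, divide by $s^2$, and let $s\to0$. By Lemma 9 and (15), we can take $t_1$ arbitrarily small with $\|\Psi_t(t_1)\|_{H^1}\le C\tau$. We obtain
$$d^2E(\Psi)[\Psi_t,\Psi_t]\le CI\quad\text{a.e.}$$

Next, $2\int\langle N(v),\zeta\rangle=d\mathsf E(y)[L_y^{-1}\zeta]$. We have $\|d\mathsf E(y)\|\le C\|y\|$, and the formula for $L_y$ gives $\|L_y^{-1}\zeta\|\le C\|\zeta\|_{H^1}$. Therefore
$$\|\Psi_t\|_{H^{-1}}=\|N(v)\|_{H^{-1}}\le C\operatorname{dist}(\Psi).$$
Now (24) and $\|\zeta\|_2^2\le\|\zeta\|_{H^1}\|\zeta\|_{H^{-1}}$ yield
$$\|\Psi_t\|_{H^1}^2\le C\big(\operatorname{dist}(\Psi)^2+I\big).$$
This is (25).

If $T<\infty$ and $I$ is bounded, then $\|N(\Psi)\|_{H^1}=\|\Psi_t\|_{H^1}$ and $\|\Psi-u\|_{H^1}$ are essentially bounded on $[0,T)$. Lemma 9, applied at a time close to $T$, extends the solution beyond $T$. ∎

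## 7. Proofs of Theorem 2, Theorem 1 and Corollary 4

**Proof of Theorem 2.** Here $e(c)\asymp c^2$. Let $\Psi$ be the maximal strong solution with datum $u^\tau$, where $\tau\ll\delta_0$. Let $[0,T)$ be the maximal interval on which $\operatorname{dist}(\Psi)<\delta_0$.

By (12), (15) and (22),
$$\sqrt H\asymp\tau+\operatorname{dist}(\Psi),\qquad H/|c|\ge\sqrt H/C.$$
Fix $R$ large in (23), independently of $\tau$. For small $\delta_0$ we obtain
$$\dot J_R\ge(\tau+\operatorname{dist}(\Psi))/C,\qquad|J_R|\le C\operatorname{dist}(\Psi).$$
Put $J=J_R+C_1\tau$, with $C_1$ fixed so that $J(0)\ge\tau$. There is $\lambda>0$, independent of $\tau$ and $\delta_0$, such that
$$\dot J\ge\lambda\big(J+\operatorname{dist}(\Psi)\big),\qquad\tau e^{\lambda t}\le J\le C\delta_0.$$
Hence $T\le C\log(1/\tau)$.

It remains to exclude breakdown at time $T$. Initially $I(0)=\tau^2<J(0)$. As long as $I\le J$, (25) gives
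$$\dot I\le C\delta_0^{1/2}\big(\operatorname{dist}(\Psi)+J\big)\le\dot J,$$
provided $\delta_0$ is small. So $I<J\le C\delta_0$ throughout $[0,T)$. By Lemma 10, $T<T_\tau$. By continuity, $\operatorname{dist}(\Psi(T))=\delta_0$. ∎

**Proof of Theorem 1.** Section 4 shows that $m'(0)<0$ implies $(S_1)$. For $\beta>1$, (15) and Lemma 9 show that $(S_\beta)$ fails already at $t=0$. If $m'(0)>0$, Theorem 2 rules out $(S_1)$.

Finally, suppose that $m'(0)=0$ and that $(S_1)$ holds. The maximal strong solution with datum $u^\tau$ then satisfies $\operatorname{dist}(\Psi)\le C\tau$. By (25), $\dot I\le CI^{3/2}$, with $I(0)=\tau^2$. Lemma 10 therefore gives $T_\tau\ge1/(C\tau)$.

On the other hand, $|c|+\|\varepsilon\|\le C\tau$ and $m(c)=O(\tau^2)$. By (15) and (18),
$$|A_R|\le C\sqrt R\,\tau,\qquad\dot A_R\le-\tau/C+C\tau^2+CR^{-1/2}\tau.$$
For a fixed large $R$, these inequalities bound $T_\tau$ independently of small $\tau$. This is a contradiction. ∎

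**Proof of Corollary 4.** By Theorems 1 and 2, only $\kappa=\kappa_0$ remains. Put $s=c^2/2$. By (4),
$$E(U_c)=\int(1-\rho)^2dx,\qquad(1+2\kappa\rho)\rho'^2=2(1-\rho)^2(\rho-s).$$
The substitution $\rho=s+(1-s)t^2$ gives
$$E(U_c)=\mathcal E(s):=2\sqrt2\,(1-s)^{3/2}\int_0^1(1-t^2)\sqrt{1+2\kappa t^2+2\kappa s(1-t^2)}\,dt.$$
The integral is positive and concave in $s$, so $(\log\mathcal E)''(0)\le-3/2$. At $\kappa=\kappa_0$ we have $\mathcal E'(0)=m'(0)=0$, and therefore $\mathcal E''(0)<0$. From $e'=cm'$ we get
$$m(c)=\tfrac16\mathcal E''(0)\,c^3+O(c^5).$$
Theorem 3(2) applies with $n=3$. ∎

## References

- [AC] M. Á. Alejo, A. J. Corcho, *Orbital stability of the black soliton for the quintic Gross–Pitaevskii equation*.
- [BGSS] F. Béthuel, P. Gravejat, J.-C. Saut, D. Smets, Indiana Univ. Math. J. 57 (2008).
- [Ch] D. Chiron, Anal. PDE 6 (2013).
- [CP] A. Comech, D. Pelinovsky, Comm. Pure Appl. Math. 56 (2003).
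- [DG] L. Di Menza, C. Gallo, Nonlinearity 20 (2007).
- [GS] P. Gravejat, D. Smets, Proc. London Math. Soc. 111 (2015).
- [GSS] M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. 74 (1987).
- [GuS] Y. Guo, W. Strauss, Comm. Pure Appl. Math. 48 (1995).
- [GZ] P. Gérard, Z. Zhang, J. Math. Pures Appl. 91 (2009).
- [HKP] J. Holmer, P. G. Kevrekidis, D. E. Pelinovsky, preprint on orbital stability of NLS kinks (2025), as cited in [LQ].
- [Li] Z. Lin, Adv. Differential Equations 7 (2002).
- [LQ] E. Le Quiniou, *Orbital stability of black solitons for quasilinear Schrödinger equations with nonzero conditions at infinity*, arXiv, May 2026.
- [Ma] M. Maeda, J. Funct. Anal. 263 (2012).
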